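\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Symmetric Sinkhorn iteration: global convergence at every bandwidth and sharp iteration complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The symmetric Sinkhorn iteration is the standard method for computing the self-transport terms of Sinkhorn divergences, and it is also used to equilibrate symmetric matrices. In practice it converges in a few steps however small the kernel bandwidth is, but existing guarantees are either local or deteriorate with the bandwidth. We prove that, for a non-negative positive semi-definite kernel, every step at least halves the duality gap, for all marginals and from all starting points. The factor $1/2$ is optimal. For Gaussian kernels on $n$ points in $\R^d$, we determine the worst-case number of steps up to absolute constants. It is $\Theta(\ell+\log\min\{d,\log n\})$ for marginal error $e^{-\ell}$, and $\Theta\big((\ell+\log n)/\log(2+\ell^{-1}\log n)\big)$ for uniform relative error $e^{-\ell}$ in the scaling factor. For kernels that are not positive semi-definite, we show that one spectral constant governs the global rate, and we bound it in terms of the dimension alone for every radially non-increasing kernel.
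\end{abstract}

\section{Introduction}

Many computations require scaling a symmetric non-negative matrix, by the same diagonal factor on both sides, so that it has prescribed row sums. In optimal transport, the two debiasing terms of a Sinkhorn divergence are problems of this form \cite{feydy}. In numerical linear algebra, the same task is called symmetric equilibration \cite{kru}. It is also used to normalize kernels in manifold learning and shape analysis \cite{mc,wr,snd}. The usual algorithm divides each row and each column by the square root of its current sum, measured relative to the target. We call it the \emph{symmetric Sinkhorn iteration}.

On kernel matrices this iteration is very fast. Feydy et al.\ \cite{feydy} report that three steps usually suffice, and five to ten are reported in \cite{snd}. By contrast, the classical alternating Sinkhorn algorithm slows down as the bandwidth $\epsilon$ tends to zero.

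The existing theory explains this difference only near the solution, where the iteration can be linearized \cite{kru,wr}. It does not bound the time needed to reach that region independently of $\epsilon$. The global rate in \cite{wr}, for example, is the worst-case rate of the alternating algorithm, which for Gaussian kernels is exponentially close to one in $1/\epsilon$. To our knowledge, it has remained open whether the symmetric iteration has a global rate that is independent of the bandwidth and of the data.

We show that it does, and we determine the order of its worst-case iteration count. The paper makes three contributions.
\begin{itemize}
\item[-] For positive semi-definite (PSD) kernels we prove global contraction with the optimal factor $1/2$. For Gaussian kernels this gives an iteration bound that does not involve the bandwidth, the number of points or their distribution.
\item[-] For general symmetric kernels we identify the constant that controls the global rate. This gives bandwidth-free rates for truncated, compactly supported and geodesic kernels on spaces of bounded doubling dimension.
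\item[-] We prove matching upper and lower bounds on the number of steps, both for the marginal error and for the uniform error.
\end{itemize}

Section \ref{sec:prelim} sets up the problem. Section \ref{sec:psd} treats PSD kernels and Section \ref{sec:general} treats general ones. Uniform convergence and the lower bounds are in Section \ref{sec:uniform}. Section \ref{sec:discuss} discusses what remains open, and Section \ref{sec:proofs} contains the proofs.

\subsection{Main results}

Let $u^{(k)}$ be the iterates and let $G$ be the duality gap, normalized as in \eqref{eq:F}.
\begin{itemize}
\item For a PSD kernel, Theorem \ref{thm:half} gives $G(u^{(k+1)})\le\frac12G(u^{(k)})$. For a Gaussian kernel on $n$ points in $\R^d$ and the usual start $u^{(0)}=\one$, Theorem \ref{thm:start} gives
\[
G(u^{(k)})\le 2^{-k}\min\{d,\log n\},\qquad k\ge1 .
\]
\item For a general kernel, Theorem \ref{thm:kappa} places the worst global contraction factor between $(1-\kappa/2)^2$ and $1-\kappa/2$, where $\kappa$ is defined in \eqref{eq:kappa}. By Proposition \ref{prop:radial}, $\kappa\ge2\cdot9^{-d-1}$ for every radially non-increasing kernel on a $d$-dimensional normed space.
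\item Let $\ell=\log(1/\delta)$. Theorem \ref{thm:sharp} shows that, over Gaussian kernels, the worst-case numbers of steps needed for marginal error $\delta$ and for uniform error $\delta$ are respectively
\[
\Theta\big(\ell+\log\min\{d,\log n\}\big)
\qquad\text{and}\qquad
\Theta\Big(\frac{\ell+\log n}{\log(2+\ell^{-1}\log n)}\Big).
\]
For a fixed small $\delta$, the second quantity is $\Theta(\log n/\log\log n)$, already when $d=1$.
\end{itemize}

\subsection{Notations}

Products, quotients, powers and other scalar functions of vectors are taken entry by entry. We write $\R_+=(0,\infty)$ and $t_+=\max\{t,0\}$. For a probability vector $\mu$, we put $\av{v}=\sum_i\mu_iv_i$ and $\av{v,v'}=\av{vv'}$. We also use the non-negative function
\[
\phi(t)=t-1-\log t,\qquad t>0 .
\]
All constants in $O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$ are absolute.

\subsection{Related works}

\paragraph{Symmetric Sinkhorn iteration.}
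Knight, Ruiz and U\c{c}ar \cite{kru} proved asymptotic linear convergence, at a rate that depends on the spectrum of the scaled matrix. Their rate $1/2$ is for a different iteration, which normalizes row maxima. Kurras \cite{kurras} proved convergence for prescribed marginals. The closest result to ours is due to Wormell and Reich \cite{wr}. For PSD kernels, they showed that a two-step variant from \cite{mc} has local rate $1/8$. Remark \ref{rk:assa} gives a bandwidth-free global rate for that variant too. The preprint \cite{hoe} studies the accuracy of a fixed number of Gaussian updates for a population density. Our bounds make no assumption on the measure.

\paragraph{General matrix scaling.}
The alternating algorithm contracts Hilbert's projective metric \cite{fl} and has sublinear rates in relative entropy \cite{awr,leger}. Linear rates with polynomial dependence on $\epsilon$ are known under regularity assumptions on a marginal \cite{cdv}. Its asymptotic factor is $s_2^2$, where $s_2$ is the second singular value of the scaled matrix \cite{knight}. He \cite{he} recently proved the global bound $O((D+\log(n/\delta))/(1-s_2^2))$, where $D$ is the size of the logarithmic scaling factors. For a Gaussian kernel on distinct points, $s_2\to1$ as $\epsilon\to0$, so this bound is not uniform in the bandwidth. Second-order methods \cite{cmtv,alow} are fast on general matrices, at the price of more involved subproblems. The iteration studied here uses one matrix-vector product per step.

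\paragraph{Techniques.}
Lemma \ref{lem:descent} is the classical descent inequality of generalized iterative scaling \cite{dr}. Cheng and Landa \cite{cl} compare two approximate scaling factors, assumed bounded above and below, by discarding a PSD quadratic term. Theorem \ref{thm:half} uses this device in an entropic form that needs no such bounds. The inequality $G\le R$ in that theorem can also be read as the convexity of the Sinkhorn negentropy, proved in \cite{feydy}. The comparison of Hessians of convex conjugates in Theorem \ref{thm:kappa} is in the spirit of \cite{leger,mptd}. Proposition \ref{prop:radial} uses triangles to keep the least eigenvalue away from $-1$, as in the work of Aharoni, Alon and Berger \cite{aab} on unweighted graphs without large induced stars.

\section{Preliminaries}\label{sec:prelim}

\subsection{Symmetric scaling and entropic self-transport}

The first assumption is in force throughout. The second is made only where stated.

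\begin{assumption}[A1]
$K$ is a symmetric $n\times n$ matrix with non-negative entries and positive diagonal, and $\mu\in\R_+^n$ is a probability vector.
\end{assumption}

\begin{assumption}[A2]
$K$ is positive semi-definite.
\end{assumption}

The main example is the Gaussian kernel on points $x_1,\dots,x_n\in\R^d$,
\begin{equation}\label{eq:gauss}
K_{ij}=\exp(-\|x_i-x_j\|^2/\epsilon).
\end{equation}
Write $(K_\mu u)_i=\sum_jK_{ij}\mu_ju_j$ and $r(u)=u\,K_\mu u$. The scaling problem is to find $u\in\R_+^n$ with $r(u)=\one$, so that the matrix $(\mu_iu_iK_{ij}u_j\mu_j)$ has both marginals equal to $\mu$. This is the optimality condition for the function $F$ in
\begin{equation}\label{eq:F}
F(u)=\tfrac12\av{u,K_\mu u}-\av{\log u},\qquad G(u)=F(u)-\min F .
\end{equation}
Since $K_{ii}>0$, $F$ is strictly convex and coercive in $\log u$. Hence there is a unique solution $u^*$.

If $K=e^{-c/\epsilon}$ for a cost $c$, then $\epsilon(1-2F(u))$ is the dual objective of the entropic transport problem $\mathrm{OT}_\epsilon(\mu,\mu)$, with both potentials equal to $\epsilon\log u$. Its distance from the optimal value is $2\epsilon G(u)$, and so we call $G$ the duality gap.

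\subsection{The iteration and the error measures}

The symmetric Sinkhorn iteration is
\begin{equation}\label{eq:T}
u^{(k+1)}=Tu^{(k)},\qquad Tu=\frac{u}{\sqrt{r(u)}}=\sqrt{\frac{u}{K_\mu u}} .
\end{equation}
Besides $G$, we use the entropic residual, the marginal error and the uniform error:
\[
R(u)=\av{\phi(r(u))},\qquad E_1(u)=\av{|r(u)-1|},\qquad E_\infty(u)=\|\log(u/u^*)\|_\infty .
\]

For the analysis, set $w=u/u^*$ and $P_{ij}=u_i^*K_{ij}u_j^*\mu_j$. The matrix $P$ is row-stochastic and self-adjoint for $\av{\cdot,\cdot}$, so $\av{Pv}=\av{v}$. Under (A2) its spectrum lies in $[0,1]$. In these variables,
\begin{equation}\label{eq:rel}
r(u)=w\,Pw,\qquad \frac{Tu}{u^*}=\sqrt{\frac{w}{Pw}},\qquad G(u)=\tfrac12\av{w,Pw}-\tfrac12-\av{\log w}.
\end{equation}
In particular, $E_\infty(Tu)\le E_\infty(u)$ and $\|\log r(u)\|_\infty\le2E_\infty(u)$.

\section{Global contraction for positive semi-definite kernels}\label{sec:psd}

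\subsection{Descent in one step}

Define $J(u)=\av{\log Pw-\log w}$. This quantity is non-negative by Jensen's inequality.

\begin{lemma}[Descent]\label{lem:descent}
For every $u\in\R_+^n$,
\[
2G(u)=R(u)+J(u),\qquad G(Tu)\le G(u)-\tfrac12R(u)=\tfrac12J(u),\qquad E_1(Tu)^2\le8\,G(Tu).
\]
\end{lemma}

\subsection{Contraction of the duality gap}

\begin{theorem}[Halving of the gap]\label{thm:half}
Under (A2), every $u\in\R_+^n$ satisfies
\begin{equation}\label{eq:chain}
J(u)\le\av{\phi(u/u^*)}\le G(u)\le R(u)\le2G(u).
\end{equation}
Consequently,
\[
G(Tu)\le\tfrac12\,G(u).
\]
The factor $1/2$ cannot be lowered, even when $n=2$.
\end{theorem}

By \eqref{eq:chain}, the computable residual $R$ determines the gap within a factor of two, so it is a reliable stopping criterion.

\begin{remark}[The two-step variant]\label{rk:assa}
The algorithm of \cite{mc,wr} is the map $u\mapsto T(1/K_\mu u)$. Under (A2), it also at least halves $G$ from every starting point.
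\end{remark}

\begin{remark}[Inexact products]\label{rk:inexact}
Suppose that each step uses $(K_\mu u)/\theta$ in place of $K_\mu u$, where the vector $\theta$ may change from step to step and $\|\theta-\one\|_\infty\le\eta\le1/2$. Under (A2) we then have $G(u^{(k)})\le2^{-k}G(u^{(0)})+\eta^2$. Both remarks are proved in Section \ref{sec:proofs}.
\end{remark}

\subsection{The constant initialization}

The gap at $u^{(0)}=\one$ typically grows as the bandwidth decreases. One step removes this dependence.

\begin{theorem}[Bandwidth-free error bound]\label{thm:start}
Assume (A2) and $K_{ii}=1$ for all $i$, and let $u^{(0)}=\one$. Then, for $k\ge1$,
\[
G(u^{(k)})\le2^{-k}H,\qquad E_1(u^{(k)})^2\le2^{3-k}H,
\]
where $H=\log n$. For the Gaussian kernel \eqref{eq:gauss}, one may take $H=\min\{d,\log n\}$.
\end{theorem}

For example, 18 steps give marginal error below $10^{-2}$ for every weighted point cloud in $\R^3$, at every Gaussian bandwidth.

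\begin{remark}[Equilibration of positive definite matrices]
Let $A$ be Hermitian positive definite and scaled to have unit diagonal. Its entries need not be non-negative. The matrix $K_{ij}=|A_{ij}|^2$ is PSD by the Schur product theorem, and the 2-norm equilibration of $A$ in \cite{kru} is \eqref{eq:T} with uniform $\mu$. So after $k\ge1$ sweeps, the squared row norms differ from one by at most $(2^{3-k}\log n)^{1/2}$ on average, whatever the condition number of $A$.
\end{remark}

\section{On kernels that are not positive semi-definite}\label{sec:general}

\subsection{The global rate}

For a general kernel, define
\begin{equation}\label{eq:kappa}
\kappa=\kappa(K)=\inf_{\sigma\in\R_+^n,\ v\ne0}\
\frac{\frac12\sum_{i,j}K_{ij}\sigma_i\sigma_j(v_i+v_j)^2}{\sum_{i,j}K_{ij}\sigma_i\sigma_jv_i^2}\ \in[0,2].
\end{equation}
This is the infimum of $1+\lambda_{\min}$ over the random walks with edge weights $K_{ij}\sigma_i\sigma_j$. Under (A2), $\kappa\ge1$.

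\begin{theorem}[Global rate for general kernels]\label{thm:kappa}
Let $\Gamma(K)$ be the supremum of $G(Tu)/G(u)$ over all marginals $\mu$ and all $u\ne u^*$. Then
\[
(1-\kappa/2)^2\le\Gamma(K)\le1-\kappa/2 .
\]
\end{theorem}

\subsection{Radial kernels}

\begin{proposition}[Bandwidth-free bound on $\kappa$]\label{prop:radial}
Let $x_1,\dots,x_n$ lie in a metric space in which, for every $t\ge0$, each closed ball of radius $t$ contains at most $\alpha$ points at mutual distances greater than $t$. Let $K_{ij}=h(\mathrm{dist}(x_i,x_j))$, where $h\ge0$ is non-increasing and $h(0)>0$. Then
\[
\kappa(K)\ge\frac{2}{3\alpha(\alpha+2)}\ge\frac{2}{9\alpha^2}.
\]
\end{proposition}

Thus each step multiplies the gap by at most $1-1/(9\alpha^2)$, for every profile, bandwidth and marginal. In a $d$-dimensional normed space, comparing volumes gives $\alpha\le3^d$.

\begin{remark}[Dependence on the dimension]
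In this generality, an exponential loss is unavoidable. Equip $\R^{2m}$ with the maximum norm, take the points of $\{\pm1\}^m\times\{0\}$ and $\{0\}\times\{\pm1\}^m$, and let $h$ be the indicator of $[0,1]$. Then $K$ is the adjacency matrix of a complete bipartite graph with a loop at each vertex. Taking $\sigma=\one$, and $v=\pm1$ on the two sides, gives $\kappa\le2/(2^m+1)$.
\end{remark}

\section{Uniform convergence and iteration complexity}\label{sec:uniform}

For uniform $\mu$, the bound \eqref{eq:chain} and Theorem \ref{thm:start} give $E_\infty\le\delta$ after $O(\log(n/\delta))$ steps. This is not optimal. We obtain the correct order by contracting high moments of $\log w$.

\subsection{Contraction of high moments}

By \eqref{eq:rel}, a large value of $w_i$ survives a step only if $(Pw)_i$ is small. The next lemma limits how often this can happen.

\begin{lemma}[Level-set inequality]\label{lem:level}
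Under (A2), for all $w\in\R_+^n$ and $c>0$,
\[
\av{(w-c)_+,(c-Pw)_+}\le\tfrac14\av{(c-w)_+^2}.
\]
\end{lemma}

For an integer $p\ge3$, let $\Psi(t)=t_+^p\,e^t$ and $V_p(u)=\av{\Psi(|\log w|)}$.

\begin{proposition}[Moment contraction]\label{prop:moment}
Under (A2), for every $u\in\R_+^n$,
\[
V_p(T^2u)\le5\,(p-2)^{-1/9}\,V_p(u).
\]
\end{proposition}

The factor tends to zero as $p$ grows. Choosing $p$ suitably gives the following bound.

\begin{theorem}[Uniform convergence]\label{thm:uniform}
Assume (A2) and $K_{ii}=1$ for all $i$, and let $u^{(0)}=\one$. Put $L=\log(1/\min_i\mu_i)$ and suppose $\ell=\log(1/\delta)\ge1$. There is an absolute constant $C$ such that
\[
E_\infty(u^{(k)})\le\delta\qquad\text{for all}\quad k\ge C\,\frac{\ell+L}{\log(2+L/\ell)} .
\]
\end{theorem}

\subsection{Sharp iteration complexity}

Consider all Gaussian kernels \eqref{eq:gauss} on at most $n$ points of $\R^d$, with any $\epsilon>0$, uniform $\mu$ and $u^{(0)}=\one$. Let $N_1(n,d,\delta)$ be the supremum, over these instances, of the first $k$ with $E_1(u^{(k)})\le\delta$. Define $N_\infty(n,d,\delta)$ in the same way from $E_\infty$.

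\begin{theorem}[Worst-case number of steps]\label{thm:sharp}
For $n\ge4$, $d\ge1$ and $0<\delta\le10^{-6}$, with $\ell=\log(1/\delta)$,
\[
N_1(n,d,\delta)=\Theta\big(\ell+\log\min\{d,\log n\}\big),\qquad
N_\infty(n,d,\delta)=\Theta\Big(\frac{\ell+\log n}{\log(2+\ell^{-1}\log n)}\Big).
\]
Over all non-negative PSD matrices with unit diagonal, the same estimates hold with $\log n$ in place of $\min\{d,\log n\}$.
\end{theorem}

\begin{remark}[Repeated points]
The examples in the proof contain repeated points. Since $u^*$ and each $u^{(k)}$ depend continuously on the points, the lower bounds also hold for distinct points.
\end{remark}

\section{Discussion}\label{sec:discuss}

The results concern symmetric problems only. They do not speed up the cross term $\mathrm{OT}_\epsilon(\mu,\nu)$ of a Sinkhorn divergence, whose symmetric embedding is bipartite and has $\kappa=0$. They also do not cover kernels whose diagonal has been set to zero.

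Two quantitative questions remain. First, the constant in Theorem \ref{thm:uniform} is large and we have not optimized it. At practical sizes, the explicit bounds of Section \ref{sec:psd} are the useful ones. Second, we do not know whether the order $\alpha^{-2}$ in Proposition \ref{prop:radial} can be improved to $\alpha^{-1}$.

\section{Proofs}\label{sec:proofs}

\subsection{Proofs in Section \ref{sec:psd}}

\subsubsection{Proof of Lemma \ref{lem:descent}}

\begin{proof}
Write $r=r(u)$. By \eqref{eq:rel},
\[
2G(u)=\av{r}-1-2\av{\log w},\qquad R(u)=\av{r}-1-\av{\log w}-\av{\log Pw}.
\]
Subtracting gives $2G=R+J$.

The matrix $\pi_{ij}=\mu_iu_iK_{ij}u_j\mu_j$ is symmetric, with row sums $\mu_ir_i$. For $\theta\in\R_+^n$, let $u'=u\sqrt{\theta/r}$. The arithmetic-geometric mean inequality gives
\begin{equation}\label{eq:mass}
\av{u',K_\mu u'}=\sum_{i,j}\pi_{ij}\sqrt{\frac{\theta_i\theta_j}{r_ir_j}}\le\sum_{i,j}\pi_{ij}\frac{\theta_i}{r_i}=\av{\theta}.
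\end{equation}
Therefore
\begin{equation}\label{eq:descent}
F(u')\le\tfrac12\av{\theta-\log\theta}-\av{\log u}+\tfrac12\av{\log r}
=F(u)-\tfrac12R(u)+\tfrac12\av{\phi(\theta)}.
\end{equation}
The case $\theta=\one$ is the second claim.

For the third claim, let $r'=r(Tu)$. By \eqref{eq:mass}, $\av{r'}\le1$. Also $\phi(t)-(\sqrt t-1)^2=2\phi(\sqrt t)\ge0$. The Cauchy--Schwarz inequality and $R\le2G$ now give
\[
E_1(Tu)^2\le\av{(\sqrt{r'}+1)^2}\,\av{(\sqrt{r'}-1)^2}\le4R(Tu)\le8G(Tu).\qedhere
\]
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:half} with extensions}

\begin{proof}
Since $\log t\le t-1$ and $\av{Pw}=\av{w}$,
\[
J(u)\le\av{Pw-1-\log w}=\av{\phi(w)}.
\]
Using $P\one=\one$ in \eqref{eq:rel}, we also have
\begin{equation}\label{eq:split}
G(u)=\tfrac12\av{w-\one,P(w-\one)}+\av{\phi(w)}.
\end{equation}
The first term is non-negative under (A2), so $J\le\av{\phi(w)}\le G$. The rest of \eqref{eq:chain} follows from $R=2G-J$ and $J\ge0$. Lemma \ref{lem:descent} then gives $G(Tu)\le J(u)/2\le G(u)/2$.

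For sharpness, let $K$ be the $2\times2$ all-ones matrix and $\mu=(\frac12,\frac12)$, so that $u^*=\one$. For $u=(1,e^{-t})$ and $t\to\infty$, we have $G(u)=t/2+O(1)$ and $G(Tu)=t/4+O(1)$.
\end{proof}

\begin{proof}[Proof of Remarks \ref{rk:assa} and \ref{rk:inexact}]
Let $\tilde u=1/K_\mu u$, so that $\tilde u/u^*=1/Pw$. By Jensen's inequality and self-adjointness,
\[
J(\tilde u)-J(u)=\av{\log\big(w\,P(1/Pw)\big)}\le\log\av{Pw,1/Pw}=0 .
\]
Hence $G(T\tilde u)\le J(u)/2\le G(u)/2$.

For inexact products, note that $\phi(t)\le(t-1)^2$ when $t\ge1/2$. So \eqref{eq:descent} and \eqref{eq:chain} give $G(u^{(k+1)})\le\frac12G(u^{(k)})+\frac12\eta^2$, and the claim follows by induction.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:start}}

\begin{proof}
By Lemma \ref{lem:descent} and Theorem \ref{thm:half}, it suffices to show that $J(\one)\le H$. For $u=\one$ we have $w=1/u^*$ and $Pw=u^*K_\mu\one$, so
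\[
J(\one)=\av{\log K_\mu\one}+2\av{\log u^*}.
\]
A PSD matrix with unit diagonal has $K_{ij}\le1$, so the first term is at most zero. The scaling equation gives $\mu_i(u_i^*)^2\le1$. The second term is therefore at most $\av{\log(1/\mu)}\le\log n$.

Now let $K$ be Gaussian. Draw an index $I$ from $\mu$, and put $Z=x_I+\xi$ with $\xi\sim\mathcal N(0,\frac\epsilon2\mathrm{Id})$ independent of $I$. Let $I'$ be a conditionally independent copy of $I$ given $Z$. The law of $(I,I')$ has both marginals equal to $\mu$. Its relative entropy with respect to the probability matrix $(\mu_iu_i^*K_{ij}u_j^*\mu_j)$ is non-negative, which reads
\begin{equation}\label{eq:weak}
2\av{\log u^*}\le\mathrm{MI}(I;I')+\epsilon^{-1}\E\|x_I-x_{I'}\|^2 .
\end{equation}
Here $\mathrm{MI}$ is the mutual information. For the last term,
\[
\E\|x_I-x_{I'}\|^2=2\,\E\big\|x_I-\E[x_I\mid Z]\big\|^2\le2\,\E\|x_I-Z\|^2=d\epsilon .
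\]

To bound the mutual information, let $q(z)=\sum_j\mu_je^{-\|z-x_j\|^2/\epsilon}$. The function $\log q(z)+\|z\|^2/\epsilon$ is convex, so $\E\log q(x_i+\xi)\ge\log q(x_i)-d/2$. By the data processing inequality,
\[
\mathrm{MI}(I;I')\le\mathrm{MI}(I;Z)=\E\log\frac{e^{-\|\xi\|^2/\epsilon}}{q(Z)}
=-\frac d2-\E\log q(Z)\le-\av{\log K_\mu\one}.
\]
Substituting both bounds into \eqref{eq:weak} gives $J(\one)\le d$.
\end{proof}

\subsection{Proofs in Section \ref{sec:general}}

\subsubsection{Proof of Theorem \ref{thm:kappa}}

\begin{proof}
\emph{Upper bound.} By Lemma \ref{lem:descent}, it suffices to prove $\kappa G\le R$, and we may assume $\kappa>0$. Let
\[
\Phi(z)=\tfrac12\sum_{i,j}K_{ij}e^{z_i+z_j},\qquad\text{so that}\qquad
v^T\nabla^2\Phi(z)v=\tfrac12\sum_{i,j}K_{ij}e^{z_i+z_j}(v_i+v_j)^2 .
\]
The Hessian is positive definite, and $\Phi(z)-\nu\cdot z$ is coercive for every $\nu\in\R_+^n$. So $\nabla\Phi$ is a diffeomorphism from $\R^n$ onto $\R_+^n$, and the convex conjugate $\Phi^*$ is smooth on $\R_+^n$. By \eqref{eq:kappa}, $\nabla^2\Phi\succeq\kappa\,\mathrm{diag}(\nabla\Phi)$. Taking inverses gives
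\[
\nabla^2\Phi^*(\nu)\preceq\kappa^{-1}\mathrm{diag}(1/\nu),\qquad\nu\in\R_+^n .
\]

Put $z=\log(\mu u)$ and $m=\nabla\Phi(z)=\mu\,r(u)$. Up to a constant, $F(u)$ equals $\Phi(z)-\mu\cdot z$. Hence
\[
G(u)=\Phi(z)-\mu\cdot z+\Phi^*(\mu)=\Phi^*(\mu)-\Phi^*(m)-\nabla\Phi^*(m)\cdot(\mu-m).
\]
Taylor's formula on the segment from $m$ to $\mu$ now gives
\[
\kappa G(u)\le\sum_i\int_0^1\frac{(1-t)(\mu_i-m_i)^2}{m_i+t(\mu_i-m_i)}\,dt
=\sum_i\Big(\mu_i\log\frac{\mu_i}{m_i}-\mu_i+m_i\Big)=R(u).
\]

\emph{Lower bound.} Take any $\sigma\in\R_+^n$, normalized so that $\sigma^TK\sigma=1$, and set $\mu=\sigma\,K\sigma$. Then $u^*=\sigma/\mu$, and $P$ is the random walk with edge weights $K_{ij}\sigma_i\sigma_j$. Let $\lambda$ be its least eigenvalue and $v$ a corresponding eigenvector. We have $\lambda>-1$ because the diagonal is positive.

Let $w=e^{tv}$ with $t\to0$. By \eqref{eq:split} and \eqref{eq:rel},
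\[
G(u)=\tfrac12t^2(1+\lambda)\av{v^2}+o(t^2),\qquad\log(Tu/u^*)=\tfrac12(1-\lambda)\,tv+o(t).
\]
Hence $G(Tu)/G(u)\to(1-\frac{1+\lambda}{2})^2$. Taking the supremum over $\sigma$ completes the proof.
\end{proof}

\subsubsection{Proof of Proposition \ref{prop:radial}}

\begin{proof}
The matrix $K$ is a finite non-negative combination of indicator matrices of the relations $\mathrm{dist}(x_i,x_j)\le t$. The numerator and denominator in \eqref{eq:kappa} are linear in $K$, so we may assume that $K$ is one such matrix. View it as a graph with loops, with neighborhoods $B_i=\{j:K_{ij}=1\}$. Write $\sigma(B)=\sum_{j\in B}\sigma_j$ and $s_i=\sigma(B_i)$.

We use the weighted Caro--Wei inequality
\begin{equation}\label{eq:cw}
\sum_{j\in B_i}\frac{\sigma_j}{\sigma(B_j\cap B_i)}\le\alpha .
\end{equation}
To see it, give each $j\in B_i$ an independent exponential clock of rate $\sigma_j$. The left side is the expected number of $j$ whose clock rings first within $B_j\cap B_i$. These indices are pairwise non-adjacent, so there are at most $\alpha$ of them. By \eqref{eq:cw} and the Cauchy--Schwarz inequality,
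\begin{equation}\label{eq:turan}
\sum_{i,j\in B_l}K_{ij}\sigma_i\sigma_j=\sum_{i\in B_l}\sigma_i\,\sigma(B_i\cap B_l)\ge s_l^2/\alpha .
\end{equation}

Let $a_{ij}=(v_i+v_j)^2$ and $Q=\sum_{i,j}K_{ij}\sigma_i\sigma_ja_{ij}$. Since $2v_l=(v_l+v_i)+(v_l+v_j)-(v_i+v_j)$,
\[
4v_l^2\le3(a_{li}+a_{lj}+a_{ij}).
\]
Multiply this by $K_{ij}\sigma_l\sigma_i\sigma_j/s_l$, and sum over all $l$ and all $i,j\in B_l$. By \eqref{eq:turan}, the left side is at least $\frac4\alpha\sum_l\sigma_ls_lv_l^2$. On the right, the sums involving $a_{li}$ and $a_{lj}$ are each at most $Q$, because $\sigma(B_i\cap B_l)\le s_l$. The remaining sum is
\[
\sum_{i,j}K_{ij}\sigma_i\sigma_ja_{ij}\sum_{l\in B_i\cap B_j}\frac{\sigma_l}{s_l}\le\alpha Q,
\]
by \eqref{eq:cw}. Thus $\frac4\alpha\sum_l\sigma_ls_lv_l^2\le3(\alpha+2)Q$, which is the claim.
\end{proof}

\subsection{Proofs in Section \ref{sec:uniform}}

\subsubsection{Proofs of Lemma \ref{lem:level} and Proposition \ref{prop:moment}}

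\begin{proof}[Proof of Lemma \ref{lem:level}]
Let $a=(w-c)_+$ and $b=(c-w)_+$, so that $c-Pw=Pb-Pa$. Let $\tilde a$ equal $a$ on $\{Pw<c\}$ and zero elsewhere. Since $P$ has non-negative entries and $0\le\tilde a\le a$,
\[
\av{a,(c-Pw)_+}=\av{\tilde a,Pb}-\av{\tilde a,Pa}\le\av{\tilde a,Pb}-\av{\tilde a,P\tilde a}.
\]
By (A2), $\av{\tilde a-b/2,P(\tilde a-b/2)}\ge0$. So the right side is at most $\frac14\av{b,Pb}\le\frac14\av{b^2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:moment}]
Let $f=\log w$ and $g=\log Pw$. One step replaces $f$ by $(f-g)/2$. Put
\[
V^\pm(u)=\av{\Psi(\pm f)},\qquad V=V^++V^-=V_p,\qquad q=p-2 .
\]
Since $\Psi''\ge\Psi'\ge0$, both $v\mapsto\Psi(\log v)$ and $v\mapsto\Psi(-\log v)$ are convex on $\R_+$. Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\av{\Psi(\pm g)}\le V^\pm(u).
\end{equation}
Together with the convexity of $\Psi$, this shows that $V(Tu)\le V(u)$.

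\emph{Step 1. The gain from (A2).} We claim that
\begin{equation}\label{eq:gain}
\av{\one_{\{f\ge0\}}\Psi(-g)}\le V^-(u)/q .
\end{equation}
Let $\psi(v)=\Psi(-\log v)$. Then $\psi(v)=\int_0^1\psi''(c)(c-v)_+\,dc$, with $\psi''(c)=c^{-2}(\Psi''+\Psi')(-\log c)\ge0$. On $\{w\ge1\}$ we have $(w-c)_+\ge1-c$. Hence Lemma \ref{lem:level} gives
\[
\av{\one_{\{w\ge1\}}\psi(Pw)}\le\Big\langle\int_0^1\frac{\psi''(c)\,(c-w)_+^2}{4(1-c)}\,dc\Big\rangle .
\]
The integral vanishes when $w_i\ge1$. When $w_i=e^{-\tau}<1$, the substitution $c=e^{-t}$ turns it into
\[
\int_0^\tau(\Psi''+\Psi')(t)\,\frac{(1-e^{t-\tau})^2}{4(e^t-1)}\,dt
\le\int_0^\tau\Psi''(t)\,\frac{(\tau-t)^2}{2t}\,dt .
\]
On $\R_+$, $\Psi$ is a non-negative combination of the monomials $t^j$ with $j\ge p$. For $t^j$, the last integral equals $\tau^j/(j-2)$. It is therefore at most $\Psi(\tau)/q$, which proves \eqref{eq:gain}.

\emph{Step 2. A scalar inequality.} For real $a,b$ and $1\le\Lambda\le(4/3)^p$, we claim that
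\begin{equation}\label{eq:scalar}
\Psi\Big(\frac{a+b}2\Big)\le\frac{\Psi(a)+\Psi(b)}{\Lambda}+\Lambda^2\min\{\Psi(a),\Psi(b)\}.
\end{equation}
Write $\{a,b\}=\{t-s,t+s\}$ with $s\ge0$. The claim is clear unless $t>0$ and $\Psi(t+s)<\Lambda\Psi(t)$. In that case $(1+s/t)^p<\Lambda$, so $s<t/3$ and $t+s\le2(t-s)$. The derivative $(\log\Psi)'(y)=p/y+1$ then varies by a factor of at most two on $[t-s,t+s]$. Hence
\[
\log\frac{\Psi(t)}{\Psi(t-s)}\le2\log\frac{\Psi(t+s)}{\Psi(t)}\le2\log\Lambda,
\]
which proves \eqref{eq:scalar}.

\emph{Step 3. Two iterations.} Note that $q^{1/3}\le(4/3)^p$. Apply \eqref{eq:scalar} with $a=f$, $b=-g$ and $\Lambda=q^{1/3}$. The minimum vanishes where $f<0$, so \eqref{eq:jensen} and \eqref{eq:gain} give
\[
V^+(Tu)\le2q^{-1/3}V(u).
\]
Next apply \eqref{eq:scalar} with $a=-f$, $b=g$ and $\Lambda=q^{1/9}$. By \eqref{eq:jensen},
\[
V^-(Tu)\le q^{-1/9}V(u)+q^{2/9}V^+(u).
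\]
Both bounds hold for every $u$. Applying them to $Tu$, and using $V(Tu)\le V(u)$, we obtain
\[
V(T^2u)\le\big(2q^{-1/3}+q^{-1/9}+2q^{2/9-1/3}\big)V(u)\le5q^{-1/9}V(u).\qedhere
\]
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:uniform}}

\begin{proof}
From $\mu_i(u_i^*)^2\le1$ we get $u^*\le e^{L/2}$. Since $K_{ij}\le1$, also $1/u^*=K_\mu u^*\le e^{L/2}$. Thus $V_p(\one)\le(1+L)^pe^L$. On the other hand, $V_p(u)\ge e^{-L}E_\infty(u)^p$ for every $u$.

Let $s=L/\ell$, $q=\lceil5^{18}\sqrt{2+s}\,\rceil$ and $p=q+2$. Then $5q^{-1/9}\le q^{-1/18}$, and Proposition \ref{prop:moment} gives
\[
E_\infty(u^{(2k)})^p\le q^{-k/18}(1+L)^pe^{2L}.
\]
The right side is at most $\delta^p$ as soon as
\[
k\log q\ge18\big(2L+p\ell+p\log(1+L)\big).
\]
We have $p=O(\sqrt{2+s})$ and $\log(1+L)\le\log\ell+\log(1+s)$. So the expression in parentheses is $O(\ell(2+s))=O(\ell+L)$. Finally, $\log q\ge\frac12\log(2+s)$, and $E_\infty$ does not increase along the iteration.
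\end{proof}

\subsubsection{Proof of Theorem \ref{thm:sharp}}

The upper bounds are Theorems \ref{thm:start} and \ref{thm:uniform}. The lower bounds come from two Gaussian examples.

\begin{proof}[Lower bound on $N_1$]
Let $m=\min\{d,\lfloor\log_2n\rfloor-1\}$, $t=m^{-1/4}$ and $\epsilon=1$. Take the $2^m$ vertices of the cube $\{\pm t\}^m$ together with $2^m$ copies of the origin. The kernel between the origin and a vertex is $e^{-mt^2}$. The kernel between a vertex and a uniformly random vertex has mean $\beta=((1+e^{-4t^2})/2)^m$. Since $\cosh y\le e^{y^2/2}$,
\[
\rho:=e^{-mt^2}/\sqrt\beta=\cosh(2t^2)^{-m/2}\in[e^{-1},1].
\]

By symmetry, each iterate has one value $a$ at the origin and one value $b/\sqrt\beta$ on the cube. The corresponding values of $r$ are $\frac12a(a+\rho b)$ and $\frac12b(\rho a+b)$. If $s=\log(a/b)\ge0$, one step replaces $s$ by
\[
s'=\frac12\log\frac{1+\rho e^{s}}{1+\rho e^{-s}}\ge\frac12\log\frac{1+\rho e^s}{1+\rho}\ge\frac{\rho s}{2(1+\rho)}\ge\frac s8 .
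\]
By concavity, $\log(2/(1+e^{-4y}))\ge y/2$ on $[0,1]$. So the initial value is $s_0=-\frac12\log\beta\ge\sqrt m/4$, and $s_k\ge8^{-k}\sqrt m/4$.

The ratio of the two values of $r$ is $e^s(e^s+\rho)/(\rho e^s+1)\ge e^s$. Thus $|\log r|\ge s/2$ on at least half of the points, and
\[
E_1\ge\tfrac12(1-e^{-s/2}),\qquad E_\infty\ge s/4 .
\]
If either error is at most $\delta$, then $s\le8\delta$. Therefore
\begin{equation}\label{eq:low1}
\min\{N_1,N_\infty\}\ge\log_8\frac{\sqrt m}{32\delta}=\Omega\big(\ell+\log\min\{d,\log n\}\big).
\end{equation}
\end{proof}

\begin{proof}[Lower bound on $N_\infty$]
We place geometrically growing masses on the line, so that the scaled random walk almost always moves one site to the right. An error that alternates in sign then decays slowly.

Fix an integer $M\ge40$. Let $D=\lceil2M\ell\rceil$, $W=\{-D,\dots,D\}$ and $\epsilon=1/\log M$. The kernel between integer sites is $K_{ij}=M^{-(i-j)^2}$. Put $\gamma_j=1$ for even $j$, and $\gamma_j=\gamma:=1+1/M$ for odd $j$. Place $M^{4(j+D)+1}\gamma_j$ points at each $j\in W$. The total number of points is at most $M^{8D+2}\le M^{17M\ell}$.

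Let $\sigma_k(j)$ be the mass of site $j$ times the value of $u^{(k)}$ there. We only use the ratio $\sigma_k(1)/\sigma_k(0)$, which does not depend on how the masses are normalized. So we may write \eqref{eq:T} as
\begin{equation}\label{eq:sigma}
\sigma_0=\nu,\qquad\sigma_{k+1}=\sqrt{\nu\sigma_k/K\sigma_k},\qquad\nu(j)=M^{4j}\gamma_j,
\end{equation}
with sums over $W$. Let $\bar\sigma_k$ solve the same recursion on all of $\mathbb Z$.

\emph{Step 1. The infinite system.} Let $S_0$ and $S_1$ be the sums of $M^{-m^2}$ over even and odd integers $m$. The ratio $\eta=S_1/S_0$ lies in $[1/M,3/M]$. If $\sigma(j)=M^{2aj}\vartheta_j$, with $a$ an integer and $\vartheta$ of period two, completing the square gives
\begin{equation}\label{eq:square}
(K\sigma)(i)=M^{2ai+a^2}S_0\,(\vartheta_{i+a}+\eta\,\vartheta_{i+a+1}).
\end{equation}
The vector $\bar\sigma_0$ has this form with $a=2$. By \eqref{eq:sigma} and \eqref{eq:square}, every $\bar\sigma_k$ with $k\ge1$ has it with $a=1$. Writing $s_k$ for the value of $\log(\vartheta_1/\vartheta_0)$ at step $k$, we get
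\[
s_1=\log\gamma-\frac12\log\frac{\gamma+\eta}{1+\eta\gamma}\in[0,1/M],\qquad
s_{k+1}=s_k+\tfrac12\big(\log\gamma-\chi(s_k)\big),
\]
where $\chi(s)=\log(1+\eta e^s)-\log(1+\eta e^{-s})$.

We have $\chi(0)=0$ and $1/M\le\chi'\le10/M$ on $[0,1]$, while $1/(2M)\le\log\gamma\le1/M$. So $\chi(s^*)=\log\gamma$ for some $s^*\in[1/20,1]$, and $s^*-s_1\ge1/40$. By the mean value theorem, each step multiplies $s^*-s_k$ by a factor in $[1-5/M,\,1-1/(2M)]$. In particular, for $k\ge1$ we have $s_k\in[0,1]$ and
\begin{equation}\label{eq:drift}
s_{k+2M}-s_k\ge\tfrac12(s^*-s_k)\ge\tfrac1{80}e^{-10k/M}.
\end{equation}

\emph{Step 2. The effect of the boundary.} Consider the stochastic matrices
\[
Q_k(i,j)=K_{ij}\bar\sigma_k(j)/(K\bar\sigma_k)(i),\qquad i,j\in\mathbb Z .
\]
At every step, $a\in\{1,2\}$ and the two values of $\vartheta$ are within a factor of three. So \eqref{eq:square} gives
\[
Q_k(i,i+m)\le3M^{-(m-a)^2},\qquad Q_k(i,i)\ge M^{-5}.
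\]
Let $\omega(i)=M^{|i|-D}$. Then $Q_k\omega\le3M^2\sum_mM^{|m|-m^2}\omega\le M^3\omega$. Since $\omega\ge1$ outside $W$, also $Q_k(i,W^c)\le M^3\omega(i)$.

On $W$, put $\zeta_k=\sigma_k/\bar\sigma_k$ and $y_k=\max\{\zeta_k,1/\zeta_k\}-1$. Set $y_k=0$ outside $W$. By \eqref{eq:sigma}, for $i\in W$,
\[
\zeta_{k+1}(i)^2=\zeta_k(i)/A,\qquad A=\sum_{j\in W}Q_k(i,j)\zeta_k(j).
\]
Let $t=Q_k(i,W)\ge M^{-5}$. We have $A\le1+Q_ky_k(i)$, and the Cauchy--Schwarz inequality gives $1/A\le t^{-2}(1+Q_ky_k(i))$. Hence
\[
1+y_{k+1}(i)\le t^{-1}\big(1+y_k(i)+Q_ky_k(i)\big),
\]
and so $y_{k+1}\le M^5(y_k+Q_ky_k+M^3\omega)$. Since $y_0=0$, induction gives $y_k\le M^{9k}\omega$. In particular,
\begin{equation}\label{eq:boundary}
|\log\zeta_k(i)|\le M^{9k+1-D},\qquad i\in\{0,1\}.
\end{equation}

\emph{Step 3. Conclusion.} Let $k=\lfloor M\ell/20\rfloor$. Since $M\ge40$ and $\ell\ge13$, we have $9(k+2M)+1-D\le-\ell$. So the right side of \eqref{eq:boundary} is at most $\delta$ up to step $k+2M$. By \eqref{eq:drift}, the quantity $\log(\sigma(1)/\sigma(0))$ increases by at least $\sqrt\delta/80-4\delta$ between steps $k$ and $k+2M$. This exceeds $4\delta$, because $\delta\le10^{-6}$.

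If $E_\infty(u^{(k)})\le\delta$, then also $E_\infty(u^{(k+2M)})\le\delta$, and the same quantity would change by at most $4\delta$. Hence $E_\infty(u^{(k)})>\delta$, and by monotonicity the same holds at all earlier steps. We have shown that
\[
N_\infty\ge M\ell/20\qquad\text{whenever } M\ge40\text{ and }17\ell M\log M\le\log n .
\]
Let $b=\ell^{-1}\log n$. If $b$ exceeds a suitable absolute constant, take $M=\lfloor b/(17\log b)\rfloor$. This gives $N_\infty=\Omega(\log n/\log b)$, which is the claimed order. Otherwise the claimed order is $\Theta(\ell)$, and the bound follows from \eqref{eq:low1}.
\end{proof}

\end{document}
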